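\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\widehat h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\title[Uniform Northcott property in positive characteristic]{The Geometric Dynamical Northcott Property and Uniform Boundedness for Plane Automorphisms in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the geometric dynamical Northcott property of Gauthier and Vigny to function fields of characteristic $p>0$. It holds for every regular plane automorphism which is not a purely inseparable quotient of a constant one, and such quotients need not be isotrivial.

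For non-isotrivial H\'enon maps over the function field of a curve, we bound the number of rational periodic points in terms of $p$, the degree and the gonality only. We also prove a Lang-type lower bound for the canonical height, outside one explicit family in which we show that it fails.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field, $\cB$ a polarized normal projective $k$-variety and $K=k(\cB)$. A polynomial automorphism $f$ of $\A^2_K$ of degree $d\ge2$ is \emph{regular} if $f$ and $f^{-1}$ have different indeterminacy points in $\mathbb P^2$. The basic examples are the \emph{H\'enon maps}
\[f(x,y)=(y,\varphi(y)+ax),\qquad a\in K^*,\quad \varphi\in K[y],\quad \deg\varphi=d.\]
If $h$ is the standard height, Kawaguchi's canonical heights \cite{Ka} are
\[\hh^\pm=\lim_{n\to\infty}d^{-n}h\circ f^{\pm n},\qquad \hh=\hh^++\hh^-.\]
The map $f$ is \emph{isotrivial} if it is affinely conjugate over $\bar K$ to a map defined over $k$.

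\begin{theorem}[Ingram \cite{In}, Gauthier--Vigny \cite{GV}]
Let $f$ be regular and not isotrivial. Assume that $f$ is a H\'enon map with $a=1$, or that $k$ has characteristic zero. Then the points of $\A^2(K)$ with $\hh=0$ are finite in number and periodic.
\end{theorem}

Ingram's bound depends on the number of places of bad reduction, and he asks what happens when $a\ne1$. The answer of Gauthier and Vigny uses complex analysis and gives no bound. In this article we work in characteristic $p>0$, with no tameness assumption.
\begin{enumerate}
\item We determine which regular automorphisms have the Northcott property. This completes the answer to Ingram's question.
\item For H\'enon maps, we give a bound which does not depend on the coefficients or on the bad places.
\item We bound the canonical height from below by the height of the map.
\end{enumerate}

We call $f$ \emph{weakly isotrivial} if there are an affine surface $Y$ over $k$, an automorphism $\psi$ of $Y$ and a finite bijective morphism $\pi:Y_{\bar K}\to\A^2_{\bar K}$ with $\pi\circ\psi=f\circ\pi$. A polynomial is \emph{additive} if it is a linear combination of the $x^{p^j}$. For a H\'enon map, an affine change of coordinates over a finite extension makes $\varphi$ monic with $\varphi(0)=0$, and we put
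\[m_v=\log\max\Big(1,\ |a|_v^{1/(d-1)},\ \max_{\varphi(\zeta)=0}|\zeta|_v\Big),\qquad h(f)=\sum_v m_v ,\]
with the usual weights on the extension. All fixed points of $f$ have norm at most $e^{m_v}$, so $h(f)$ does not depend on the choices.

\begin{mainTheorem}
Let $k$ have characteristic $p>0$.
\begin{enumerate}
\item Let $f$ be a regular automorphism over $K$ which is not weakly isotrivial. Then $\{P\in\A^2(K):\hh(P)<\varepsilon\}$ is finite for some $\varepsilon>0$, and for $P\in\A^2(K)$,
\[\hh(P)=0\iff \hh^+(P)=0\iff P\text{ is periodic}.\]
This applies to every non-isotrivial H\'enon map.
\end{enumerate}
Moreover, for all $d\geq2$ and $\gamma\ge1$ there is $N=N(p,d,\gamma)$ such that the following holds whenever $\cB$ is a curve of gonality at most $\gamma$ and $f$ is a non-isotrivial H\'enon map of degree $d$ over $K$.
\begin{enumerate}\setcounter{enumi}{1}
\item The map $f$ has at most $N$ periodic points in $\A^2(K)$.
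\item If $a\in k$, or if $\varphi-\varphi(0)$ is not additive, then $\hh(P)\ge h(f)/N$ for every non-periodic $P\in\A^2(K)$.
\end{enumerate}
\end{mainTheorem}

Neither exception can be dropped. Example~\ref{ex:MB} is a non-isotrivial regular automorphism over $k(t)$ with infinitely many rational periodic points, so the statement of \cite{GV} is false in every positive characteristic. Example~\ref{ex:Lang} shows that the bound in (3) fails for additive maps with $a\notin k$.

A point of degree $D$ over $K$ is rational over a field of gonality at most $D\gamma$, and $f^n$ has at most $d^n$ fixed points. So (2) gives the analogue of the Morton--Silverman conjecture.

\begin{Corollary}
Let $K$ be the function field of a curve of gonality at most $\gamma$ in characteristic $p$. For a non-isotrivial H\'enon map of degree $d$ over $K$, the number of periodic points of degree at most $D$ over $K$ is bounded in terms of $p,d,\gamma,D$.
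\end{Corollary}

We do not obtain (2) and (3) for arbitrary compositions of H\'enon maps, and our constant $N$ is not effective.

The one-variable models for (1) are due to Benedetto \cite{Be} and Baker \cite{Ba}. Chatzidakis and Hrushovski \cite{CH} relate orbits of bounded height to descent to $k$ by constructible maps, and weak isotriviality is a precise form of that notion. Y.~Zhang \cite{Zh} obtained a height gap for polarized endomorphisms by a Noetherian argument. Bounds like (3), with constants depending on the bad places, are known for $\varphi=y^d+b$ and $a=1$, by Ingram \cite{In} for $d=2$ and by Mello \cite{Me} in characteristic zero. Uniform boundedness over function fields was proved by Doyle and Poonen \cite{DP} for $z^d+c$, by Ji and Xie \cite{JX} along complex one-parameter families of endomorphisms of $\mathbb P^1$, and by Looper and Yap \cite{LY} for abelian varieties in characteristic zero. Example~\ref{ex:MB} imitates Moret-Bailly's pencil of abelian surfaces \cite{MB}.

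\medskip
To prove (1), we follow \cite{GV} in viewing the points of height zero as a $k$-variety, and we replace complex analysis by an interpolation determinant on $\cB\times\cB$. For (2) and (3), we take an ultraproduct of counterexamples and differentiate the orbit, in the tradition of the proofs of Mordell's conjecture over function fields. Determinant estimates, applied to high Frobenius powers of the derivative, give a linear relation between the orbit and its derivative. This leads to a descent to $K^p$, unless $f$ preserves a foliation. Such foliations do not exist in characteristic zero \cite{Br}. They do exist here, and we classify them. The last case, that of additive maps, is treated with heights of linear subspaces.

\section{Regular automorphisms as recurrences}
\subsection{Definition and first properties}
Let $F$ be a field. A \emph{system} of period $r$ over $F$ is a recurrence
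\[x_{n+1}=\varphi_n(x_n)+a_nx_{n-1}\qquad(n\in\Z),\]
where $a_n\in F^*$, $\varphi_n\in F[x]$ has degree $d_n\ge2$, and both depend only on $n$ modulo $r$. It defines the automorphism $f(x_0,x_1)=(x_r,x_{r+1})$, of degree $d=d_1\cdots d_r$. By the Jung--van der Kulk theorem \cite{vdK}, an automorphism of $\A^2_F$ whose iterates have unbounded degree is conjugate over $F$ to such an $f$ (see \cite[\S2]{FM}). Conjugation changes $\hh^\pm$ by bounded factors, so we work with systems.

We regard each $x_n$ as an element of $R=F[x_0,x_1]$ and put $T=f^*$, so that $Tx_n=x_{n+r}$. A \emph{reduced monomial} is a finite product $\prod x_n^{e_n}$ with $0\le e_n<d_n$. Up to a constant, the top homogeneous part of $x_n$ is $x_1^{d_1\cdots d_{n-1}}$ for $n\ge1$ and $x_0^{d_0\cdots d_{n+1}}$ for $n\le0$. Hence the reduced monomials of degree at most $D$ form a basis of the space $R_D$ of polynomials of degree at most $D$. Each of them is a product of $O(\log D)$ factors $x_n$. We say that $Q\in R$ \emph{involves} $x_n$ if $x_n$ occurs in its expansion in this basis.

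Put $\deg_\pm Q=\lim_m d^{-m}\deg T^{\pm m}Q$. These are degree functions on $R$, and $\deg_\pm x_{n\pm1}=d_n\deg_\pm x_n$. Distinct reduced monomials have distinct $\deg_+$ and distinct $\deg_-$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A finite-dimensional $T$-stable subspace of $R$ consists of constants. A proper closed subset of $\A^2$ stable under an iterate of $f$ is finite.
\item The map $f^n$ has $d^n$ fixed points with multiplicity. Periodic points are Zariski dense.
\item If $f'$ is another system, no hypersurface of $\A^2\times\A^2$ is invariant under $f\times f'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion holds because $T$ shifts indices. The equation of a periodic curve would be an eigenvector of a power of $T$, which proves (1). For (3), the equation of an invariant hypersurface is an eigenvector of $T\otimes T'$. Its partial evaluations in either variable span a stable finite-dimensional space, so it is constant.

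The fixed scheme of $f^n$ is defined by equations with leading terms $x_i^{d_i}$, $i\in\Z/nr$, so it has length $d^n$. Near a fixed point, $f^\ell-\mathrm{id}=A\cdot(f-\mathrm{id})$, where the matrix $A$ takes the value $\sum_{i<\ell}Df^i$ at that point \cite{SS}. This value is invertible for large primes $\ell$. If there were finitely many periodic points we would get $d^\ell=d$. So they are dense by (1).
\end{proof}

\begin{lemma}\label{affine}
Let $\xi_n\in R$ satisfy $\xi_{n+r}=\lambda T\xi_n$, with $\lambda\in F^*$, and
\begin{equation}\label{lin}
\xi_{n+1}=\varphi_n'(x_n)\xi_n+a_n\xi_{n-1}+E_n,\qquad E_n\in F[x_n]_{\le d_n}+Fx_{n-1}.
\end{equation}
Then $\xi_n\in F+Fx_n$ for all $n$.
\end{lemma}
\begin{proof}
Let $c$ be the maximum of the periodic sequence $\deg_+\xi_n/\deg_+x_n$. For some $n$ we get $d_nc\le\max(d_n-1+c,d_n)$, so $c\le1$. Symmetrically $\deg_-\xi_n\le\deg_-x_n$. Only the reduced monomials $1$ and $x_n$ satisfy both bounds.
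\end{proof}

\subsection{Invariant foliations}
Let $F$ have characteristic $p$. From now on $q$ denotes a power of $p$. Put $\Omega=R\,dx_0\oplus R\,dx_1$ and let $\Omega^{(q)}$ be its Frobenius pull-back, on which $T$ acts by the matrix $Df$ with entries raised to the power $q$. A saturated $T$-stable submodule of rank one is free, so it is generated by an eigenvector of $T$. The determinant of two eigenvectors is an eigenfunction, hence a constant.

\begin{lemma}\label{foliations}
Assume that some $\Omega^{(q)}$ has an eigenvector over $\bar F$. Then so does $\Omega$, and one of the following holds over $\bar F$.
\begin{itemize}
\item[(C)] Every eigenvector of $\Omega$ has constant coefficients.
\item[(E)] After translating the $x_n$, some $\theta=s_0x_0\,dx_1-s_1x_1\,dx_0$ with $s_0s_1\ne0$ is an eigenvector. For each $q$, all eigenvectors of $\Omega^{(q)}$ are proportional to $\theta^{(q)}$.
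\end{itemize}
For a H\'enon map, $\varphi'$ is constant in case (C). In case (E) we have $x\varphi'(x)=\pm\varphi(x)$ after a translation defined over $F$.
\end{lemma}
\begin{proof}
Let $(A,B)$ be an eigenvector of $\Omega^{(q)}$ with $q>1$ and $A,B$ coprime. The matrix of $T$ has zero derivative and constant determinant, so $A\,dB-B\,dA$ is an eigenvector of $\Omega$ or is zero. If it is zero, $A$ and $B$ are $p$-th powers and we lower $q$.

An eigenvector $\eta_0\,dx_1-\eta_1\,dx_0$ of $\Omega$ gives a solution $\eta_n$ of \eqref{lin} with $E_n=0$. By Lemma~\ref{affine}, $\eta_n=s_nx_n+b_n$. Comparing coefficients gives $s_{n+1}=s_{n-1}$ and $s_{n+1}=d_ns_n$. So the $s_n$ are all zero or all nonzero. In the second case the eigenvector vanishes at a point, so the determinant of its pull-back with any other eigenvector is zero.

For $r=1$ we have $\eta_n=\lambda^nT^n\eta_0$. If $\eta_0$ is constant, so is $\varphi'$. Otherwise we may take $\eta_0=x_0-c$. Then $\lambda^2=1$ and $(x-c)\varphi'(x)=\lambda(\varphi(x)+(a-1)c)$, which is a nontrivial linear equation for $c$.
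\end{proof}

In case (C), the matrix $Df$ is triangular in a constant basis. We call its two constant diagonal entries the \emph{eigenvalues} of $f$. Every eigenvector of $\Omega$ has one of these as its eigenvalue.

\section{The Geometric Dynamical Northcott Property}
\subsection{Local estimates}
For a prime divisor $v$ of $\cB$ put $|z|_v=\exp(-\deg v\cdot\operatorname{ord}_vz)$. Given a system over $K$, choose $\rho_v\ge1$ in $|K^*|_v$, almost all equal to $1$, so that for $|x|_v>\rho_v$ and $|y|_v\le|x|_v$,
\[\min\big(|\varphi_n(x)+a_ny|_v,\ |(y-\varphi_n(x))/a_n|_v\big)\ge\rho_v(|x|_v/\rho_v)^{d_n}.\]
Let $(x_n)$ be the solution given by $P\in\A^2(K)$, and suppose $|x_n|_v>\rho_v$. If $|x_{n-1}|_v\le|x_n|_v$, this inequality can be iterated forwards, and otherwise it can be iterated backwards. Hence
\begin{equation}\label{escape}
\sum_v\log^+(|x_n|_v/\rho_v)\le C_n\hh(P),
\end{equation}
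where $C_n$ depends only on $n$ and the $d_i$.

For a H\'enon map with $\varphi$ monic and $\varphi(0)=0$ we take $\rho_v=e^{m_v}$ and put
\[\nu_v=(d-1)m_v-\log^+|a|_v\ge0.\]
The local inequality then holds with an extra factor $e^{\nu_v}$, so also
\begin{equation}\label{escape2}
\sum_{v:\ |x_n|_v>\rho_v}\nu_v\le C_n\hh(P).
\end{equation}
If $\nu_v>0$, then $\varphi$ has a root $\varrho$ with $|\varrho|_v=\rho_v$. In the variables $X_n=x_n/\varrho$ the recurrence reads
\begin{equation}\label{scaled}
\tilde\varphi(X_n)=\alpha X_{n+1}+\beta X_{n-1},\qquad |\alpha|_v,|\beta|_v\le e^{-\nu_v},
\end{equation}
where $\tilde\varphi$ is monic, integral, and vanishes at $0$ and $1$.

\subsection{Points of height zero}
The next result is part (1) of the Main Theorem. It holds in any characteristic.

\begin{theorem}\label{northcott}
Let $f$ be a system over $K$.
\begin{enumerate}
\item There is $\varepsilon>0$ such that $\hh(P)<\varepsilon$ implies $\hh(P)=0$, for $P\in\A^2(K)$.
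\item If infinitely many points of $\A^2(K)$ have $\hh=0$, then $f$ is weakly isotrivial.
\item A weakly isotrivial H\'enon map has $h(f)=0$. In particular it is isotrivial.
\end{enumerate}
\end{theorem}
If $\hh^+(P)=0$ then $\hh(f^nP)\to0$. So (1) and (2) give the equivalences in the Main Theorem.

\begin{proof}
(1) Let $L=\{z\in K:|z|_v\le\rho_v\text{ for all }v\}$, a finite-dimensional $k$-vector space. The conditions $x_j\in L$ for $|j|\le n$ define a decreasing sequence of closed subsets of $L^2$. It stabilizes at a variety $X$, whose $k$-points are exactly the points with $\hh=0$. By \eqref{escape}, a point with small enough $\hh$ satisfies the finitely many conditions that define $X$.

(2) The map $f$ induces an automorphism $\psi$ of $X$, and evaluation gives an equivariant morphism $\pi:X_{\bar K}\to\A^2$. Let $Y$ be a component of $X$ of positive dimension. It is periodic, so $\pi|_Y$ is dominant by Lemma~\ref{basic}.

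We first show $\dim Y=2$. Over the fraction field of $K\otimes_kK$ there are two evaluation maps $\pi_1,\pi_2:Y\to\A^2$. Suppose $(\pi_1,\pi_2)$ is dominant. Put $N=(\dim R_D)^2$, and choose $N$ points of $Y(k)$ on which the products $m\otimes m'$ of reduced monomials have a nonzero determinant $\Delta\in K\otimes K$. The polar divisor of $\Delta$ on $\cB\times\cB$ has degree $O(N\log D)$. The multiples of $(x_0\otimes1-1\otimes x_0)^{\lfloor D/2\rfloor}$ form a direct summand of $R_D\otimes_kR_D$ of rank $\gg N$. So $\Delta$ vanishes to order $\gg ND$ along the diagonal, which is impossible for large $D$.

By Lemma~\ref{basic}(3), the image of $(\pi_1,\pi_2)$ is therefore a surface. So $\pi_2$ takes finitely many values on the $\bar K$-points of a general fiber of $\pi_1$. It is injective on these points, because a $k$-basis of $L$ in the second copy of $K$ remains independent over the first copy of $\bar K$. Thus $\dim Y=2$.

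The fixed locus of $\psi^n$ has finitely many $k$-points, so all periodic points of $\psi$ are defined over $k$. Let $Y'$ be any component of positive dimension, and let $Z$ be a component of $Y\times_{\A^2}Y'$ dominating $\A^2$. The points of $Z$ in the finite fibers over periodic points of $f$ are dense in $Z$. They are periodic, hence $k$-rational. Since $\pi$ is injective on $X(k)$, $Z$ lies in the diagonal. So $Y'=Y=\psi(Y)$, and $\pi|_Y$ is generically injective.

The set over which $\pi|_Y$ is not finite is closed, proper and invariant, hence finite. Each regular function on $Y_{\bar K}$ has a $q$-th power in $\bar K(x_0,x_1)$ (take $q=1$ in characteristic zero). That power is regular outside this finite set, so it is a polynomial. Thus $\pi|_Y$ is finite and bijective.

(3) Extend $K$ so that $\pi$, the monic form of $f$ and the roots of $\varphi$ are defined over $K$. Every fixed point of $f$ lifts to a fixed point of $\psi$, which is defined over $k$. Let $y$ be the lift of the origin. By the Artin--Rees lemma, the cotangent space at the origin is an equivariant subquotient of $(\mathcal O_{Y,y}/\mathfrak m_y^j)\otimes K$ for large $j$. So the eigenvalues of $Df(0)$ lie in $k$, and $a\in k$.

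Suppose $m_v>0$, so that $\nu_v>0$. The points of $\pi(Y(k))$ have height zero. So $X_0$ reduces modulo $v$ to a regular function on $Y$ over the residue field. By \eqref{scaled} it is a root of the reduction of $\tilde\varphi$, hence constant. But at the fixed points of $f$ it takes all these roots as values, among them $0$ and $1$. Hence $h(f)=0$.
\end{proof}

\begin{example}\label{ex:MB}
Let $K=k(t)$ and let $u_{n+1}=u_n^p+u_{n-1}$. Put $z_n=u_n-tu_{n+1}$ for even $n$ and $z_n=u_{n+1}-tu_n$ for odd $n$. Then $z_n-z_{n-1}$ equals $-tu_n^p$ for even $n$ and $u_n^p$ for odd $n$. Raising $z_n$ to the power $p$ gives
\begin{align*}
z_{n+1}&=-t^{-p}z_n^p+(1-t^{-p-1})z_n+t^{-p-1}z_{n-1}&&(n\text{ even}),\\
z_{n+1}&=-tz_n^p+(1-t^{p+1})z_n+t^{p+1}z_{n-1}&&(n\text{ odd}).
\end{align*}
This system defines a regular automorphism $f$ of degree $p^2$. The map $(u_0,u_1)\mapsto(z_0,z_1)$ is bijective and sends $\bar{\mathbb F}_p^2$ to an infinite set of $K$-rational periodic points. If $f$ were isotrivial, we could choose the constant map with the same indeterminacy points. The linear part of the conjugacy would then be diagonal, and would preserve $\partial z_2/\partial z_0=t^{p+1}\notin k$. So $f$ is not isotrivial.
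\end{example}

\section{Small points and their derivatives}\label{sec:small}
This section and the next prove the following statement.

\begin{theorem}\label{sequence}
Let $f_i$ be non-isotrivial H\'enon maps of degree $d$ over function fields $K_i$ of curves of gonality at most $\gamma$ in characteristic $p$. Let $P_i\in\A^2(K_i)$. Assume that $\hh(P_i)/h(f_i)\to0$ and that the cardinality of the orbit of $P_i$ tends to infinity. Then, for infinitely many $i$, the polynomial $\varphi_i-\varphi_i(0)$ is additive and $a_i$ is not constant.
\end{theorem}

\subsection{The limit orbit}
Fix a nonprincipal ultrafilter, drop the index $i$, and put $H=h(f)$. Assertions, limits and the symbols $O$, $o$ refer to this ultrafilter. All auxiliary integers and finite sets of integers are independent of $i$.

After replacing $P$ by $f(P)$ if necessary and conjugating, we assume $x_0=0$ and $x_1=1$. By \eqref{escape}, the coefficients of $f$ now have height $O(H)$. Let $t\in K\setminus K^p$ have degree at most $\gamma$. As long as all coefficients lie in $K^p$, replace $(K,t)$ by $(K^p,t^p)$. Then replace $K$ by the subfield generated by $t$ and the coefficients. These changes preserve the hypotheses. Now some coefficient is not a $p$-th power, and $K=k(t,y)$ for a $k$-linear combination $y$ of the coefficients. Riemann's inequality $g\le([K:k(t)]-1)([K:k(y)]-1)$ shows that the genus is $O(H)$.

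Let $\KK$ be the subfield of the ultraproduct of the $K_i$ formed by the elements of height $O(H)$. For $z\in\bar\KK$ put $\bar h(z)=\lim h(z)/H$, and call $z$ \emph{neutral} if $\bar h(z)=0$. A sequence $(y_n)$ in $\KK$ is \emph{bounded} if there is a constant $C$ such that
\[\sum_v\max_{n\in I}\log^+|y_n|_v\le CH\qquad\text{for every finite }I.\]
By \eqref{escape}, the sequence $(x_n)$ is bounded. The derivation $\delta=d/dt$ preserves $\KK$ and boundedness, because $dt$ has $O(H)$ zeros. Its kernel is $\KK^p$.

More generally, a \emph{pointed system} is a system over $\KK$ with a bounded non-periodic solution. Everything below applies equally over $\KK^q$, with $t^q$ in place of $t$. Let $\cF=\KK^\Z$ be the ring of functions on the orbit, on which $T$ acts by the shift. By Lemma~\ref{basic}, $R$ embeds in $\cF$. The functions $\xi_n=\delta x_n\in\cF$ satisfy \eqref{lin} with
\[E_n=\varphi_n^\delta(x_n)+\delta a_n\,x_{n-1},\]
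where $Q^\delta$ is obtained from $Q$ by applying $\delta$ to its coefficients. Hence $dx_j^{(q)}\mapsto\xi_j^q$ defines a $T$-equivariant $R$-linear map $\Omega^{(q)}\to\cF/R$. Let $\cN_q$ be its kernel. We write $\theta(\xi)\in\cF$ for the value of $\theta\in\Omega$ on $(\xi_0,\xi_1)$.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item A finitely generated $T^{\pm1}$-stable submodule of $\cF/R$ is torsion-free. In particular $\cN_q$ is saturated.
\item Let $y\in\cF$, and let $q>1$ be minimal with $Q=y^q\in R$. Then $0\ne dQ\in\cN_1$. If $Ty\in\lambda y+R$, then $T\,dQ=\lambda^q\,dQ$.
\item If $\cN_1=\Omega$, an $r$-periodic affine change of the $x_n$ makes the pointed system defined over $\KK^p$. For our normalized H\'enon map, $\cN_1\ne\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The annihilator $J$ of the torsion submodule is a nonzero invariant ideal. Its zeros form a finite set of periodic points, which the orbit avoids. If $Jy\subset R$, the rational function $(By)/B$ is independent of $B\in J\setminus\{0\}$ and is regular outside this set. So it is a polynomial, and it agrees with $y$ on the orbit.

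(2) We have $0=\delta(y^q)=dQ(\xi)+Q^\delta$. If $dQ=0$ then $Q^\delta=0$, so $Q$ is a $p$-th power in $R$, against minimality. The last claim follows by differentiating $TQ\in\lambda^qQ+R^q$.

(3) By Lemma~\ref{affine}, $\xi_n=\alpha_nx_n+\beta_n$ with $r$-periodic $\alpha_n,\beta_n$. In each class modulo $r$, send two distinct values of $x_n$ to $0$ and $1$. The new solution is killed by $\delta$, and by Zariski density so are the new coefficients. For our H\'enon map this normalization has already been made, and some coefficient is not a $p$-th power.
\end{proof}

\subsection{A determinant estimate}
Let $V$ be a space of functions on a finite set $I$, with values in a non-archimedean field. Given a basis $e_1,\dots,e_N$ and radii $t_j\ge\sup_I|e_j|$, put $\|\sum c_je_j\|=\max|c_j|t_j$. A subspace $U$ \emph{gains} $G\ge0$ if $\sup_I|Q|\le e^{-G}\|Q\|$ on $U$. Extending an orthogonal basis of $U$ to one of $V$, we see that every evaluation determinant then satisfies
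\begin{equation}\label{hadamard}
|\det(e_j(P_l))|\le e^{-G\dim U}\prod_j t_j.
\end{equation}

Let $s\le2$ and let $y=(y_1,\dots,y_s)$ be bounded elements of $\cF$ such that $1,y_1^q,\dots,y_s^q$ are independent over $R$. Take $V=R_D\oplus\bigoplus_jR_Dy_j^q$, and choose a finite set $I$ of points of the orbit on which $V$ embeds. Let $\tilde\rho_v,\kappa_v\ge1$ bound the $|x_n|_v$ and the $|y_j|_v$ over a finite range of times containing all those used below. We can take $\sum\log\tilde\rho_v$ and $\sum\log\kappa_v$ at most $CH$, with $C$ independent of that range. Give a reduced monomial with $\ell$ factors the radius $\tilde\rho_v^\ell$, and give its product with $y_j^q$ the radius $\tilde\rho_v^\ell\kappa_v^q$. If $U_v\subset V$ gains $G_v$ at $v$, then \eqref{hadamard} and the product formula give
\begin{equation}\label{global}
\sum_vG_v\dim U_v\le C'D^2(\log D+sq)H,
\end{equation}
where $C'$ depends only on $C$ and on the $d_n$.

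Suppose now that $Ty\in Ay+R^s$ with $A\in\mathrm{GL}_s(R)$. Write $T^ny\in A_ny+R^s$, and fix $L$. At each $v$, take a general $k$-linear combination $\ell=B\cdot y+B_0$ of the coordinates of $T^ny$, $0\le n\le L$. On $I$ we then have $|\ell|_v\le\kappa_v$ and $\|B\|_v=\max_{n\le L}\|A_n\|_v$. Let $D=qD_0$, with $D_0$ large in terms of $L$. For $Q\in R_{D/2}$ we have $\ell^qQ\in V$ and
\begin{equation}\label{pointwise}
\sup_I|\ell^qQ|_v\le\kappa_v^q\sup_I|Q|_v,\qquad
\|\ell^qQ\|_v\ge\kappa_v^q\sup_I\big(\|B\|_v^q|Q|_v\big).
\end{equation}

\begin{lemma}\label{jacobian}
If $\det A\in\KK^*$ is not neutral, then $1,y_1^q,\dots,y_s^q$ are dependent over $R$ for all large $q$. For $s=1$ this means $y_1^q\in R$.
\end{lemma}
\begin{proof}
Suppose they are independent for arbitrarily large $q$. We have $\|B\|_v\ge\max(1,|\det A|_v)^{L/2}$ on $I$. By \eqref{pointwise}, $\ell^qR_{D/2}$ gains $\frac12qL\log^+|\det A|_v$. Letting $q\to\infty$ in \eqref{global} bounds $L\,\bar h(\det A)$ independently of $L$, a contradiction. The last claim is Lemma~\ref{kernel}(1).
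\end{proof}

\subsection{Neutral Jacobian}
In this subsection $f$ is our H\'enon map and $a$ is neutral. We pass to an extension $K'=k(\cB')$ of bounded degree, over which we make $\varphi$ monic with $\varphi(0)=0$. In case (E) we use the origin given by Lemma~\ref{foliations}. We require $K'$ to contain the roots of $\varphi$, a root $a^{1/(d-1)}$ and, in case (C), the eigenvalues of $f$. Replacing $t$ by a $q$-th root and enlarging $K'$, we assume that $K'/k(t)$ is Galois of bounded degree $\gamma'$. Places and heights now refer to $K'$, so the $m_v$ and $\nu_v$ are integers.

We have $\sum\nu_v=(d-1)H-o(H)$. Given a finite range of times, we discard the places where $|x_n|_v>\rho_v$ for some $n$ in that range. By \eqref{escape2} their total weight $\sum\nu_v$ is $o(H)$. At the other places we take $\tilde\rho_v=\rho_v$.

Let $\nu_v>0$. Say that $x_n$ has \emph{symbol} $1$ if $|X_n|_v=1$, and symbol $0$ otherwise. Factor $\tilde\varphi=F_0F_1$ into monic polynomials, where $F_0$ collects the roots of absolute value $1$. Both factors are nonconstant, and their reductions are coprime. By \eqref{scaled}, $|F_j(X_n)|_v\le e^{-\nu_v}$ unless $x_n$ has symbol $j$.

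A \emph{word} $w$ prescribes symbols at finitely many positions. Put $F_w=\prod F_{w_n}(X_n)$. Then $|F_w|_v\le1$ on the orbit, and $|F_w|_v\le e^{-\nu_v}$ at the points which do not carry $w$. Let $U_D$ be the span of the reduced monomials in $R_D$ which avoid the positions of $w$. It has dimension at least $cD^2$, with $c>0$ depending only on $d$ and the number of positions. By \eqref{scaled}, the unit ball of $\|\cdot\|_v$ is a ring with reduction $\bigotimes_nk[X_n]/(\tilde\varphi)$. The element $F_w$ is not nilpotent in this reduction. Hence \emph{multiplication by $F_w^j$ is an isometry on $U_D$}.

\begin{proposition}\label{many}
There are $M$ and $c>0$ such that at least $cH$ places satisfy $|a|_v=1$ and $1\le m_v\le M$.
\end{proposition}
\begin{proof}
Assume not. Then, for every $M$, the places with $\nu_v>M$ have total weight at least $H/2$. Let $\iota:K'\to K'[[u]]$ be the Taylor expansion $t\mapsto t+u$, and let $C$ be an algebraic closure of the ultraproduct of the fields $K'$. For $\sigma\in\operatorname{Gal}(K'/k(t))$, consider the orbit of $(P,\iota\sigma P)$ under $f\times\iota\sigma f$ in $\A^4$ over $C((u))$.

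Suppose that all these orbits are Zariski dense. Fix $D$ and put $N=(\dim R_D)^2$. For each $\sigma$, choose $N$ times at which the products $m\otimes m'$ of reduced monomials have nonzero determinant in $C[[u]]$. This determinant is a function on $\cB'\times\cB'$ which vanishes to bounded order along the graph $\Gamma_\sigma$ of $\sigma$. So a general $k$-linear combination $\Delta$ of these determinants vanishes to order at most $\mu$ along every $\Gamma_\sigma$, with $\mu$ independent of $i$.

Let $E=O(N\log D)$ be the total number of factors $x_n$ in the monomials $m$ of these $N$ products, and put $\mathcal D=E\sum\log\tilde\rho_v\cdot v$. The divisor $Z=\operatorname{div}\Delta+\mathrm{pr}_1^*\mathcal D+\mathrm{pr}_2^*\mathcal D$ is effective. For $\nu_v>M$, use the valuation given by the order of vanishing at $(v,v)$. It restricts to $v$ on both copies of $K'$, so the two copies of $x_0$ have the same symbol. Hence $F_0(X_0)\otimes F_1(X_0)$ is at most $e^{-\nu_v}$ on the orbit. With $j=\lfloor D/2d\rfloor$, the product of its $j$-th power with $U_{D/2}\otimes U_{D/2}$ gains $j\nu_v$. By \eqref{hadamard},
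\[\operatorname{mult}_{(v,v)}Z\ge c_1ND\nu_v,\]
where $c_1>0$ depends only on $d$. Take $M$ with $c_1NDM\ge2\gamma'\mu$, and remove the components $\Gamma_\sigma$ from $Z$ to get $Z'$. At least half of this multiplicity remains. The divisor $\Gamma=\sum\Gamma_\sigma$ is the pull-back of the diagonal of $\mathbb P^1\times\mathbb P^1$, so it is nef. Therefore
\[\tfrac18c_1NDH\le Z'\cdot\Gamma\le Z\cdot\Gamma=2\gamma'\deg\mathcal D=O(N\log D)\,H.\]
This is false for large $D$.

So for some $\sigma$ the orbit of $(P,P')$ is not dense, where $(f',P')=\iota\sigma(f,P)$. By Lemma~\ref{basic}(3), its closure has dimension at most $2$. Thus each coordinate $x'$ of $f'^nP'$ satisfies an equation $\Phi(f^nP,x')=0$, with $\Phi\neq0$ independent of $n$. Consider the function field $C(f',P')$ over $C$, in which the points $f^nP$ are constant. Both half-orbits of $P$ are dense. Hence $f'^nP'$ has bounded height for infinitely many $n>0$ and infinitely many $n<0$, and $P'$ is a non-periodic point of canonical height zero.

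By Theorem~\ref{northcott} and \eqref{escape}, $f'$ and $P'$ are defined over $C$, so they do not depend on $u$. Hence every $x_n$ is a $q$-th power in $K'$, for every $q$. Since $[K':K]$ is bounded, the normalized solution lies in $\KK^p$. This contradicts Lemma~\ref{kernel}(3).
\end{proof}

\begin{lemma}\label{noether}
Given $M$ and $G$, there are $\tau$ and $L\ge2\tau$ with the following property. Let $|a|_v=1$ and $1\le m_v\le M$. Suppose that a $K'_v$-rational solution satisfies $|x_n|_v\le\rho_v$ for $0\le n\le L+1$, and $\|Df^n(f^jP)\|_v\le e^G$ for $j,n\ge0$ with $j+n\le L$. Then $x_\tau$ and $x_{2\tau}$ have the same symbol.
\end{lemma}
\begin{proof}
Fix $m_v$ and write $K'_v=k((\varpi))$. Rescaling by $\varpi^{m_v}$, the data $(\tilde\varphi,a,X_0,X_1)$ lie in $k[[\varpi]]$. Change them by $O(\varpi^b)$. The differences $\Delta_n$ between the two orbits satisfy
\[\|\Delta_{n+1}-Df(f^nP)\Delta_n\|\le e^{dM}\max(e^{-b},\|\Delta_n\|^2).\]
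For $b>2G+2dM$, induction gives $\|\Delta_n\|\le e^{G+dM-b}$. So the matrices $Df$ change by less than $e^{-G}$, and the bound on their products persists.

Thus the hypotheses and the symbols depend only on the data modulo $\varpi^b$. The hypotheses define closed subsets of an affine space over $\mathbb F_p$, which decrease with $L$ and so stabilize at some $\mathcal X$. For fixed $f$, the fiber of $\mathcal X$ is stable under $f$ and has at most $N$ connected components, with $N$ independent of $f$. For $n\ge1$, the reduction of $X_n$ is a regular function on this fiber and a root of the reduction of $\tilde\varphi$. So it is constant on components. The sequences of symbols which occur therefore form a shift-stable set with at most $N$ elements. Take $\tau=(N+1)!$.
\end{proof}

\begin{proposition}\label{neutral}
If $a$ is neutral, then $\cN_q\ne0$ for all large $q$. Moreover $f$ is neither of type (E), nor of type (C) with neutral eigenvalues.
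\end{proposition}
\begin{proof}
Let $S$ be the set of places of Proposition~\ref{many}, less those discarded. Suppose $\cN_q=0$ for arbitrarily large $q$. We apply \eqref{global} with $y=(\xi_0,\xi_1)$, rescaled to the monic coordinates, so that $A=Df$. Fix $G$, take $\tau,L$ from Lemma~\ref{noether} for $2G$, and let $w$ be the word with $0$ at $\tau$ and $1$ at $2\tau$. Since $|\det Df|_v=1$, the lemma gives $\|B\|_v\ge e^G$ at the points of $I$ which carry $w$.

Take $D_0$ so large that $U=F_w^{2qG}U_{D/4}$ lies in $R_{D/2}$. For $Q\in U$ we have $|Q|_v\le e^{-2qG}\|Q\|_v$ at the points not carrying $w$. By the theory of elementary divisors, $U=U'\oplus U''$, where the supremum of $|Q|_v$ over the points carrying $w$ is at most $e^{-qG}\|Q\|_v$ on $U'$ and at least $e^{-qG}\|Q\|_v$ on $U''$. Then $U'$ gains $qG$. By \eqref{pointwise}, so does $\ell^qU''$. One of the two has dimension at least $c_2D^2$, where $c_2>0$ depends only on $d$. Letting $q\to\infty$ in \eqref{global} bounds $G$, which was arbitrary. This proves the first claim.

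In the two excluded cases there is a vector field $\eta$ which $Df$ multiplies by a neutral constant. It is $(x_0,\pm x_1)$ in case (E) and is constant in case (C). We discard the $o(H)$ places where this constant is not a unit. Along a segment of orbit with no two consecutive symbols $0$, the norm of $\eta$ is constant. In orthonormal bases adapted to $\eta$, the matrices $Df$ are then triangular with unit diagonal, so their products have norm at most $e^{dM}$.

Take $\tau,L$ for $G=dM$. Let $w$ have $0$ at $\tau$ and $1$ at all other positions in $[0,L+1]$. By Lemma~\ref{noether}, no point of $I$ carries $w$ at any $v\in S$. So $F_w^jU_{D/2}$ gains $j=\lfloor D/(2\deg F_w)\rfloor$. Now \eqref{global} with $s=0$ gives $D^3\ll D^2\log D$, which is absurd.
\end{proof}

\section{Descent along the orbit}
We now prove Theorem~\ref{sequence}. By Lemma~\ref{jacobian} and Proposition~\ref{neutral}, $\cN_q\ne0$ for large $q$. If no $\Omega^{(q)}$ has an eigenvector, then $\cN_q=\Omega^{(q)}$. Lemma~\ref{kernel}(2) then gives $\cN_1\ne0$, so $\cN_1=\Omega$, against Lemma~\ref{kernel}(3). Hence $f$ is of type (E) or (C).

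\subsection{Type (E) does not occur}
Suppose $f$ is of type (E). By Proposition~\ref{neutral}, $a$ is not neutral. Translate so that all exponents in $\varphi$ are congruent to $d\equiv\pm1$ modulo $p$. We claim that for every $q$ there is a periodic sequence $A_n\in\KK^*$ with $x_n/A_n\in\KK^q$.

Assume this for $q$. Then $x_n/A_n$ solves a pointed system over $\KK^q$, of even period $r$, with the same exponents and with non-neutral Jacobian $J$. To pass from $q$ to $pq$, we rename its field $\KK$ and its solution $x_n$. The sequence $\eta_n=d^nx_n$ solves \eqref{lin} with $E_n=0$, and $\theta=\eta_0dx_1-\eta_1dx_0$ has eigenvalue $J$. By Lemmas~\ref{jacobian} and~\ref{foliations}, some $q'$-th power of $\theta(\xi)$ lies in $R$. Since $J^{q'}\ne J$ for $q'>1$, Lemma~\ref{kernel}(2) shows that $\theta(\xi)\in R$.

So $\zeta_n=\eta_n\xi_{n+1}-\eta_{n+1}\xi_n$ lies in $R$, and
\[\zeta_n+a_n\zeta_{n-1}=\eta_nE_n.\]
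The right side is a combination of $x_{n-1}x_n$, $x_nx_{n+1}$ and powers $x_n^j$ with $0<j<d$. Looking at the extreme variables on the left, we see that $\zeta_n$ involves only $x_n$ and $x_{n+1}$, and then that $\zeta_n=\alpha_nx_nx_{n+1}+\beta_n$. The periodic constants $\beta_n$ satisfy $\beta_n=-a_n\beta_{n-1}$, so they vanish because $J\ne1$.

Choose $\gamma_n$ with $\gamma_{n+1}-\gamma_n=d\alpha_n$. This sequence has period $pr$. The sequence $\xi_n-\gamma_n\eta_n$ has zero Wronskian with $\eta$. It solves \eqref{lin} with a polynomial inhomogeneous term, and this term is killed by $\eta_n$, so it is zero. Hence $\xi_n-\gamma_n\eta_n=c\eta_n$ for a constant $c$. Thus $\delta x_n/x_n$ depends only on $n$ modulo $pr$ whenever $x_n\ne0$, and the claim follows.

Take $q>d^2$ and let $c_d$ be the leading coefficient of $\varphi$. The coefficients of the rescaled system are $q$-th powers. So $A_{n+1}=c_dA_n^d=aA_{n-1}$ in $\KK^*/\KK^{*q}$. The ratios $b_n=A_{n+1}/A_n$ satisfy $b_{n+1}=b_n^d=b_{n-1}$ in this group, whence $b_n^{d^2-1}=1$. Therefore each $b_n$ is a $p$-th power. The normalized solution then lies in $\KK^p$, against Lemma~\ref{kernel}(3).

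\subsection{Type (C) forces additivity}
\begin{lemma}\label{typeC}
Consider a pointed system of type (C) whose eigenvalues are not both neutral. Either $\cN_1=\Omega$, or $\cN_1=R\,dz$ for a linear form $z$. In the second case the eigenvalue $\mu$ of $dz$ and the other eigenvalue $\lambda$ satisfy $\bar h(\mu)\ge p\,\bar h(\lambda)$.
\end{lemma}
\begin{proof}
Choose constant covectors with $T\theta=\alpha\theta$ and $T\theta_2=\beta\theta_2+c\theta$, $c\in R$. A finite extension of $\KK$ does not affect Lemma~\ref{jacobian}, and none is needed if $\bar h(\alpha)\ne\bar h(\beta)$. Put $y=\theta(\xi)$ and $y_2=\theta_2(\xi)$. If $y^q\in R$ and $\beta$ is not neutral, Lemma~\ref{jacobian} applied to $y_2^q$ shows that $\cN_{q'}=\Omega^{(q')}$ for some $q'$.

Suppose first that $\cN_q\ne\Omega^{(q)}$ for all $q$. If $\alpha$ is not neutral, then $y^q\in R$ for some $q$, so $\beta$ is neutral. Put $\theta'=\theta$ in this case.

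If $\alpha$ is neutral, then $\beta$ and $\alpha\beta$ are not, and no $y^q$ lies in $R$. By Lemma~\ref{jacobian}, some $\cN_q$ is a line other than $R\theta^{(q)}$. It is generated by $\theta_2^{(q)}+Q\theta^{(q)}$, where $Q\in R$ satisfies
\[\alpha^qTQ-\beta^qQ=-c^q.\]
If $q>1$, then $T\,dQ=(\beta/\alpha)^qdQ$. For reasons of height this factor is neither $\alpha$ nor $\beta$, so $dQ=0$. Applying $\delta$ to the coefficients gives $TQ^\delta=(\beta/\alpha)^qQ^\delta$, so $Q^\delta=0$ and $Q$ is a $p$-th power. Repeating this, we find that the generator is $\theta'^{(q)}$ for an eigenvector $\theta'\in\Omega$.

In both cases the eigenvalue $\mu$ of $\theta'$ is not neutral, the other eigenvalue is neutral, and a $q$-th power of $\theta'(\xi)$ lies in $R$. For $q>1$, $\mu^q$ is not an eigenvalue. So Lemma~\ref{kernel}(2) gives $\theta'\in\cN_1$, as required.

Suppose now that $\cN_q=\Omega^{(q)}$ for some $q$, and that $\cN_1\ne\Omega$. By Lemma~\ref{kernel}(2), $\cN_1$ is a line $R\,dz$. Let $w$ be a linear form independent of $z$, and let $q'>1$ be minimal with $Q=dw(\xi)^{q'}\in R$. Then $dQ\in\cN_1$ has eigenvalue $\lambda^{q'}$, so $\mu=\lambda^{q'}$.
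\end{proof}

In the second case of the lemma we can still descend. Write $R=\KK[z,w]$ with $w$ linear, and put $R'=\KK[z,w^p]$. This ring is stable under $T$, and $Tz=\mu z+Q(z^p,w^p)$ for some $Q$. The polynomial $U=\delta z\in R$ satisfies
\begin{equation}\label{U}
TU=\mu U+\delta\mu\cdot z+Q^\delta(z^p,w^p).
\end{equation}
Hence $\lambda T(\partial_wU)=\mu\,\partial_wU$, and $\partial_wU=0$ since $\lambda\ne\mu$. So $\delta R'\subset R'$.

In suitable coordinates $R'$ is the ring of a pointed system, and by Lemma~\ref{kernel}(3) this system descends to $\KK^p$. It has the nowhere vanishing eigenvector $d(w^p)$, so it is again of type (C), with eigenvalues $\lambda^p$ and $\mu$. We call the passage from $R$ to $R'$ a \emph{proper step}.

Return to our H\'enon map, with $\varphi(x)=bx+Q(x^p)$. By Proposition~\ref{neutral} and Lemma~\ref{kernel}(3), it falls in the second case of Lemma~\ref{typeC}, with $z=x_1-\lambda x_0$ and $b=\lambda+\mu$. As $a=-\lambda\mu$, it follows that $a$ is not neutral. It remains to show that $\varphi-\varphi(0)$ is additive.

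We iterate the descent, using Lemma~\ref{kernel}(3) or a proper step at each stage. This gives $T$-stable rings $R=R^{(0)}\supset R^{(1)}\supset\cdots$, where $R^{(j)}$ comes from a pointed system over $\KK^{p^j}$. By Lemma~\ref{typeC} and induction, the eigenvalues after $n$ proper steps are $\lambda^{p^n}$ and $\mu$, with $\bar h(\lambda^{p^n})\le\bar h(\mu)$, and the covector $dz$ used in a proper step always has eigenvalue $\mu$.

\smallskip
\emph{There are infinitely many proper steps.} Suppose there are only $n$, and put $q=p^n$. Then $x_0^q$ and $x_1^q$ lie in every $R^{(j)}$. So they are $\KK$-linear combinations of polynomials with values in $\KK^{pq}$. Applying the Hasse derivative of order $q$ gives $\xi_0^q,\xi_1^q\in R$. Also $\lambda^q$ is a root of a quadratic polynomial over every $\KK^{p^j}$, so $\delta\lambda=0$.

For the first step, \eqref{U} says that $TU-\mu U$ is a combination of $x_0$, $x_2$ and powers $x_1^j$ with $j<d$. Looking at extreme variables shows that $U$ is affine in $x_0,x_1$. As $U\in R'$, we get $U=\alpha z+\beta$ with $\alpha,\beta\in\KK$. Then $y=\xi_0-\alpha x_0$ satisfies $Ty=\lambda y+\beta$ and $y^q\in R$. By Lemma~\ref{basic}, $y$ is constant. So $\cN_1=\Omega$, a contradiction.

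\smallskip
\emph{Conclusion.} Choose $j$ after $n$ proper steps, with $p^n>d$. Let $\mathbb L\supset\mathbb L'$ be the fraction fields of $R$ and $R^{(j)}$. At a proper step, the map induced on differentials has image spanned by $dz$ and kernel spanned by $d(w^p)$. The covector $dz$ of the next proper step is not in this kernel, as its eigenvalue is different. By induction, the differentials of $\mathbb L'$ span the line of $dx_1-\lambda\,dx_0$. Hence $\mathbb L=\mathbb L'(x_0)$ and
\[\mathbb L\otimes_{\mathbb L'}\mathbb L=\mathbb L[\epsilon]/(\epsilon^{p^n}),\qquad\epsilon=1\otimes x_0-x_0\otimes1.\]
Write $1\otimes x_1-x_1\otimes1=\Phi=\sum_{m\ge1}c_m\epsilon^m$, with $c_m\in\mathbb L$ and $c_1=\lambda$. Applying $T$ gives
\[\sum_m(Tc_m)\Phi^m=\varphi(x_1+\Phi)-\varphi(x_1)+a\epsilon.\]
Suppose that $m<p^n$ is minimal such that $c_m$ or the Hasse derivative $\varphi^{[m]}$ is not constant. The coefficient of $\epsilon^m$ gives
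\[\lambda^mTc_m-\mu c_m=\lambda^m\varphi^{[m]}(x_1)+\text{constant}.\]
The polar divisor of $c_m$ is invariant, so $c_m\in R$. If $c_m$ were not constant, the left side would involve two different variables, while the right side involves only $x_1$. So $c_m$ is constant, and hence so is $\varphi^{[m]}$, a contradiction. Thus all $\varphi^{[m]}$ with $m\ge1$ are constant, which means that $\varphi-\varphi(0)$ is additive. This proves Theorem~\ref{sequence}.\qed

\section{Additive maps and the Main Theorem}
\subsection{Periodic points of additive systems}
A system is \emph{additive} if all $\varphi_n$ are additive. Then $d=p^s$ and $Df$ is a constant matrix.

\begin{theorem}\label{additive}
Consider additive systems of degree $d$ such that $Df$ has an eigenvalue outside $k$, over function fields of curves of gonality at most $\gamma$. The periods of their rational periodic points are bounded in terms of $p,d,\gamma$.
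\end{theorem}

Let $\cM\subset R$ be the space of additive polynomials. It has the basis $x_n^{q}$, $q<d_n$. A \emph{window} is a subspace
\[W=\{m\in\cM:\deg_+m\le\alpha,\ \deg_-m\le\beta\},\]
and $W^{[j]}$ denotes the window with bounds $p^j\alpha$, $p^j\beta$. It contains the $p^j$-th powers of elements of $W$. The lines $Kx_n$ are windows. So is the span $V_L$ of the basis elements with $1\le n\le Lr$. We have $\dim V_L^{[j]}=sL+2j$ for $L\geq1$. Every window $W$ lies between translates of some $V_{L'}$ and $V_{L''}$ whose dimensions are within $2s$ of $\dim W$.

\begin{lemma}\label{modules}
Let $\cM'\subset\cM$ be a nonzero subspace stable under $T^{\pm1}$ and $p$-th powers. Then $\cM'$ has finite codimension. It is the space of additive polynomials of an additive system of degree $d$, whose windows are the $\cM'\cap W$. The two systems have the same number of eigenvalues outside $k$.
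\end{lemma}
\begin{proof}
Let $0\ne m\in\cM'$. The elements $T^im^q$ with $q<d$ take every value that $\deg_+$ takes on $\cM$, and likewise for $\deg_-$. Using them we reduce any element of $\cM$ into a fixed window, so the codimension is finite.

The ring of additive polynomials in one variable is left Euclidean, and $\cM$ is free of rank two over it. So $\cM'$ is also free of rank two, and $T$ induces an additive automorphism of $\A^2$ whose iterates have unbounded degree. The degree reductions in the Jung--van der Kulk theorem then use only additive elementary maps. We obtain an additive system $(x_n')$, with degrees $d_n'$.

Consider any positive degree function on $\cM'$ which is multiplied by $p$ under Frobenius and by $d$ under $T$. Its values $D_n$ on the $x_n'$ satisfy $D_n>D_{n-1}$ for arbitrarily negative $n$. The recurrence then gives $D_{n+1}=d_n'D_n$ for all $n$. So the new system has degree $d$, and the function is proportional to its $\deg_+$. The same holds for $\deg_-$, which identifies the windows.

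Finally, the eigenvalues of $Df$ are those of $T$ on the cokernel of the Frobenius map $\cM^{(p)}\to\cM$. By the snake lemma, passing to $\cM'$ only adds the eigenvalues of $(\cM/\cM')^{(p)}$ and removes those of $\cM/\cM'$.
\end{proof}

A subspace $V\subset K^N$ defines a subbundle of $\mathcal O_\cB^N$. Let $h(V)\ge0$ be minus its degree, so that $\deg(V'/V)=h(V)-h(V')$ for $V\subset V'$. We use two standard facts. First, $h(V+V')+h(V\cap V')\le h(V)+h(V')$. Second, the span of the $q$-th powers of $V$ has height $q\,h(V)$. Given a point of period $N$, we map $\cM$ to $K^N$ by evaluation on its orbit. Then $T$ preserves heights.

\begin{proof}[Proof of Theorem~\ref{additive}]
Suppose the theorem fails for some $d$, and take $\gamma$ minimal. Put $L=1000$. For each $i$, among all examples with a point of period at least $i$, choose one for which the integer $\Lambda=h(V_L)$ is minimal. Let $t\in K\setminus K^p$ have degree at most $\gamma$, and put $\delta=d/dt$. We pass to an ultraproduct, and write $\cF$ for the ultraproduct of the spaces $K^N$. Then $\cM\subset\cF$ by Lemma~\ref{basic}.

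If $\Lambda=0$, then $\cM$ is spanned by $k$-valued sequences and the eigenvalues lie in $k$. So $\Lambda\ge1$.

\smallskip
\emph{Step 1: heights of windows.} This step does not use minimality. Let $W$ be a window, $y\in\cF\setminus W$ and $q=p^j$. If $y^q\notin W^{[j]}$, Frobenius gives a nonzero map of line bundles, so
\begin{equation}\label{frob}
q\deg\big((W+Ky)/W\big)\le\deg\big((W^{[j]}+Ky^q)/W^{[j]}\big)\le h(W^{[j]}).
\end{equation}
Put $\Lambda_1=\max_nh(Kx_n)$. Summing over the basis gives $h(W^{[j]})=O((j+1)\Lambda_1)$. So if $y^q\notin W^{[j]}$ for all $j$, the degree on the left of \eqref{frob} is at most $o(\Lambda_1)$.

This applies whenever $y\in\cM\setminus W$. Hence $h$ is nondecreasing on windows, up to $o(\Lambda_1)$. In particular $\Lambda_1=O(\Lambda)$. Since $V_n+TV_n=V_{n+1}$ and $V_n\cap TV_n=TV_{n-1}$, the function $h(V_n)$ is concave in $n$, and it vanishes at $0$. Therefore every window satisfies
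\begin{equation}\label{windows}
\begin{aligned}
h(W)&\ge0.99\,\Lambda&&\text{if }\dim W\ge sL-2,\\
h(W)&\le(1.01+j/500)\,\Lambda&&\text{if }\dim W\le sL+2j.
\end{aligned}
\end{equation}

\emph{Step 2: the genus is $o(\Lambda)$.} Let $\tilde K$ be the Galois closure of $K/k(t)$, and extend scalars to $\tilde K$. By Lemma~\ref{modules}, the automorphisms $\sigma$ with $\sigma\cM\cap\cM\ne0$ form a group, and the intersection $\cM'$ of these $\sigma\cM$ comes from an additive system. The uniqueness of $\deg_\pm$, shown in the proof of that lemma, implies that this group preserves the lines $\tilde Kx_n'$. By Hilbert's Theorem 90, the system and its orbit descend to the fixed field, and the periods are still unbounded. By minimality of $\gamma$, the fixed field is $K$.

So $\sigma\cM\cap\cM=0$ for every embedding $\sigma\ne1$ of $K$ over $k(t)$. Consider the places of $\tilde K$ at which $\sigma$ and the inclusion induce the same place of $K$. Let $i_\sigma$ be the weighted sum over these places of $\operatorname{ord}(\sigma\varpi-\varpi)$, where $\varpi$ is a uniformizer of $K$. Then $\sum_{\sigma\ne1}i_\sigma$ is the degree of the different, so it is at least $2g$. At such a place, a primitive multiple of the vector $x_1^q\in V_L^{[j]}$ is congruent to its conjugate modulo $(\sigma\varpi-\varpi)^q$, where $q=p^j$. Hence
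\[0\le h\big(V_L^{[j]}\oplus\sigma V_L^{[j]}\big)\le2h(V_L^{[j]})-q\,i_\sigma.\]
Letting $j\to\infty$ in \eqref{windows} gives $g=o(\Lambda)$.

\smallskip
\emph{Step 3: descent.} Let $\cM^\flat$ be the largest $\delta$-stable subspace of $\cM$. It is $T$-stable and contains all $p$-th powers, so it has codimension at most $2$, and Lemma~\ref{modules} applies to it. By Lemma~\ref{affine}, its lines $Kx_n'$ are $\delta$-stable. So we can scale $x_n'$ to be the $p$-th power of some $\tilde x_n\in\cF$. The $\tilde x_n$ solve an additive system of degree $d$ over $K$, with space of additive polynomials
\[\tilde\cM=\{y\in\cF:y^p\in\cM\}\supset\cM.\]
Its orbit has the same period, and it has a nonconstant eigenvalue. By minimality of $\Lambda$ and Step 1, its windows of dimension at least $sL-2$ have height at least $0.99\,\Lambda$.

Put $W=V_L$ and $W^\flat=W\cap\cM^\flat$. The space $W^\flat$ is spanned by the $p$-th powers of such a window. So it is the largest $\delta$-stable subspace of $W$, and
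\begin{equation}\label{big}
\deg(W/W^\flat)\ge(0.99\,p-1)\Lambda\ge0.9\,\Lambda.
\end{equation}
In particular $W\not\subset\cM^\flat$.

\smallskip
\emph{Step 4: every line in $\cF/W$ has degree at most $\Lambda/50$.} Let $y\in\cF\setminus W$. By Step 1 we may assume that $y^{p^j}\in W^{[j]}$ for some minimal $j\ge1$. Put $y'=y^{p^{j-1}}$. The window $\tilde W=\{z\in\cF:z^p\in W^{[j]}\}$ of $\tilde\cM$ contains $W^{[j-1]}\oplus Ky'$. Its dimension is that of $W^{[j]}\cap\cM^\flat$, which is at most $\dim W^{[j-1]}+1$. So $\tilde W=W^{[j-1]}\oplus Ky'$. By \eqref{frob} and \eqref{windows},
\[p^{j-1}\deg\big((W+Ky)/W\big)\le h(W^{[j-1]})-h(\tilde W)\le\Big(0.02+\frac{j-1}{500}\Big)\Lambda,\]
which proves the claim.

\smallskip
\emph{Step 5.} Let $W'=\{m\in W:\delta m\in W\}$, so that $W^\flat\subset W'\subsetneq W$. Differentiation gives an injective map of sheaves $W/W'\to(\cF/W)\otimes\Omega^1_\cB$. By Riemann--Roch, a bundle of rank two and degree $D$ has a line subbundle of degree at least $D/2-g$. So Step 4 gives
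\[\deg(W/W')\le\dim(W/W')\cdot\Lambda/50+O(g).\]
If $W'\ne W^\flat$, then $W/W'$ and $W'/W^\flat$ are lines, and differentiation gives a nonzero map $W'/W^\flat\to(W/W')\otimes\Omega^1_\cB$. In either case $\deg(W/W^\flat)\le\Lambda/25+O(g)$. By Step 2, this contradicts \eqref{big}.
\end{proof}

\subsection{Proof of the Main Theorem}
Part (1) is Theorem~\ref{northcott}, and part (3) follows from Theorem~\ref{sequence}. For (2), Lemma~\ref{basic} shows that it suffices to bound the periods. Suppose they are unbounded. By Theorem~\ref{sequence}, we may assume that $\varphi-\varphi(0)$ is additive and $a\notin k$. If $(x_n)$ is a periodic solution, the sequence $x_{n+1}-x_n$ solves the additive system with polynomial $\varphi-\varphi(0)$. If the latter sequence has period $N'$, the period of $(x_n)$ divides $pN'$. So the periods $N'$ are unbounded too, which contradicts Theorem~\ref{additive}.\qed

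\medskip
We end by showing that the hypothesis in part (3) cannot be dropped.

\begin{example}\label{ex:Lang}
Over $k(a)$, consider the H\'enon map $f$ given by
\[x_{n+1}=x_n^p+(1-a)x_n+ax_{n-1},\qquad\text{that is,}\qquad (T-1)(1+aT^{-1})x=x^p.\]
It has $h(f)=1/(p-1)$. By Theorem~\ref{northcott} it has a non-periodic point $P$ over $k(a)$.

If $x$ is a solution, put $y_n=(x_n+ax_{n-1})^{1/p}$. Then $(T-1)y=x$, so $y$ is again a solution, and it is non-periodic if $x$ is. Only finitely many places contribute to the heights of the $x_n$. At each of them, each half of the sequence $|x_n|_v$ is bounded or eventually monotone. It follows that $\hh^+(y)\le\hh^+(x)/p$ and $\hh^-(y)\le\hh^-(x)$.

Repeat this operation $2m$ times, starting from $P$, and then apply $f^m$. We get a non-periodic point $P_m$ over $K_m=k(a^{1/p^{2m}})$ with $\hh(P_m)\le p^{-m}\hh(P)$. Each $K_m$ has gonality one, and the ratio $\hh(P_m)/h(f)$, which does not depend on the normalization of heights, tends to zero.
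\end{example}

\end{document}
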